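\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{introdefinition}{Definition}
\newtheorem*{introexample}{Example}
\newtheorem*{introremark}{Remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Fb}{\overline{\mathbf{F}}_p}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\mc}{\mathcal}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
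\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Maps with a given dynamical zeta function]{Finiteness of maps with a given dynamical zeta function in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over $\C$, almost all endomorphisms of projective space of a given degree have the same Artin--Mazur zeta function. We show that over $\Fb$ the zeta function nearly determines the map. Among endomorphisms whose iterates satisfy no common first order algebraic differential equation, any given zeta function occurs for only finitely many conjugacy classes, even if the prime, the dimension and the degree vary. The same holds for the tame zeta function. The hypothesis is satisfied by all tamely ramified maps of the line that are not dynamically affine, and by a dense Zariski open set of maps of degree at least three in each higher dimension. It follows that only finitely many of these maps have a zeta function satisfying an algebraic equation of a given degree.
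\end{abstract}

\maketitle

\section{Introduction}

We ask how much of an algebraic dynamical system can be recovered by counting its periodic points. Let $f$ be an endomorphism of $\PP^N$ over an algebraically closed field, given by forms of degree $d\ge 2$. Write $f_n$ for the number of fixed points of the iterate $f^n$, counted without multiplicity. With multiplicity the count is always $1+d^n+\dots+d^{Nn}$, so the sequence $(f_n)$ records only how many periodic points have merged. For almost all complex maps none have. Over $\Fb$ the situation is very different.

\subsection{Five quadratic polynomials}
Consider $x\mapsto x^2+c$ on $\PP^1(\overline\F_5)$ for $c\in\F_5$. The first $n$ with $f_n<2^n+1$ is $1,2,3,4$ for $c=4,3,2,0$ respectively, and is larger than $4$ for $c=1$. Four terms of the sequence therefore tell the five maps apart.

Periodic points merge so readily because every nonzero element of $\Fb$ is a root of unity. Each cycle with a nonzero multiplier is thus a multiple solution of $f^n(x)=x$ for some $n$. We will see that these coincidences are almost enough to determine the map.

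\subsection{Zeta functions and multipliers}
The Artin--Mazur zeta function \cite{AM} and, in characteristic $p$, its tame variant \cite{BC,BCH} are
\[
\zeta_f(z):=\exp\Big(\sum_{n\ge1}f_n\frac{z^n}{n}\Big),\qquad
\zeta_f^*(z):=\exp\Big(\sum_{p\nmid n}f_n\frac{z^n}{n}\Big).
\]
Earlier work relevant to our question concerns:
\begin{itemize}[leftmargin=*]
\item[$-$] \emph{complex maps}: for $N=1$ the zeta function is rational, by Hinkkanen \cite{Hin}, so only countably many zeta functions occur;
\item[$-$] \emph{dynamically affine maps}, that is, finite quotients of affine maps of commutative algebraic groups: for separable such maps on $\PP^1(\Fb)$, Bridy \cite{Bri1,Bri2} proved that $\zeta_f$ is transcendental, and Byszewski, Cornelissen and Houben \cite{BCH} found a natural boundary for $\zeta_f$ and showed that a power of $\zeta_f^*$ is rational (see \cite{BC,BCH,BHN} for abelian and Kummer varieties);
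\item[$-$] \emph{multipliers}, the eigenvalues of $df^n$ at fixed points of $f^n$: over $\C$ they determine a non-Latt\`es map of $\PP^1$ up to finitely many choices, by McMullen \cite{McM}, and a general one uniquely, by Ji and Xie \cite{JX}. Finiteness is also known for general complex endomorphisms of $\PP^N$, by Gauthier, Taflin and Vigny \cite{GTV}, for complex H\'enon maps, by Cantat and Dujardin \cite{CD}, and for general maps of $\PP^1$ in characteristic $p>d$, by Levy \cite{Lev}.
\end{itemize}
For maps over $\Fb$ that are not dynamically affine, no general formula for $f_n$ is available. Understanding their zeta functions, full and tame, is posed as a problem in \cite[\S1.4]{BCH}. Bridy conjectures that $\zeta_f$ is transcendental for every separable map of $\PP^1(\Fb)$ of degree at least two \cite[Conj.~1.6]{Bri2}.

\subsection{What is a jet-dense map?}
Some maps have to be excluded. All inseparable maps of $\PP^1$ of a given degree have the same zeta function. So do all Latt\`es maps induced by multiplication by a given integer on ordinary elliptic curves. A single condition removes both families. We write $x=(x_1,\dots,x_N)$ for affine coordinates and $df$ for the Jacobian matrix.

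\begin{introdefinition}
The map $f$ is \emph{jet-dense} if there is no nonzero polynomial $\Phi$ in $2N+N^2$ variables such that
\[
\Phi\big(x,f^n(x),df^n(x)\big)=0\qquad\text{for all } n\ge1 .
\]
\end{introdefinition}

Equivalently, the $1$-jets of the iterates are Zariski dense among all $1$-jets of maps $\PP^N\to\PP^N$. The notion is modelled on Malgrange's Galois envelope, which Casale \cite{Cas} studied for complex rational maps.

\begin{introexample}
An inseparable map satisfies $\det df^n=0$, so jet-dense maps are separable. For $p\nmid d$, all iterates $y$ of $x\mapsto x^d$ satisfy $(xy')^{p-1}=y^{p-1}$, so this map is not jet-dense. By Theorem \ref{B} below, $x\mapsto x^2+1$ is jet-dense for every $p\ge5$.
\end{introexample}

\subsection{Main results}
Conjugacy always means conjugacy under $\PGL_{N+1}$.

\begin{introtheorem}\label{A}
Every power series is the zeta function of at most finitely many conjugacy classes of jet-dense endomorphisms of $\PP^N$ over $\Fb$, counted over all primes $p$, all $N\ge1$ and all $d\ge2$ together. The same holds for the tame zeta function.
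\end{introtheorem}

In particular, a jet-dense map is determined among such maps, up to finitely many choices, by the abstract directed graph that it defines on the countable set $\PP^N(\Fb)$. The hypothesis holds for most maps.

\begin{introtheorem}\label{B}
Let $p$ be any prime.
\begin{enumerate}[\upshape(i)]
\item A tamely ramified map of $\PP^1$ over $\Fb$ is jet-dense unless it is conjugate to a power map, a Chebyshev map up to sign, or a Latt\`es map.
\item For $N\ge2$ and $d\ge3$, the jet-dense maps contain a dense Zariski open subset of the space of endomorphisms of $\PP^N$ of degree $d$ over $\Fb$.
\end{enumerate}
\end{introtheorem}

For example, if $p>d$, then $f\mapsto\zeta_f$ and $f\mapsto\zeta_f^*$ are finite-to-one on the conjugacy classes of all non-Latt\`es rational maps of degree $d$. We also obtain a finiteness statement in the direction of Bridy's conjecture.

\begin{introcorollary}
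Fix $m\ge1$. Over all $p$, $N$ and $d$, there are only finitely many conjugacy classes of jet-dense maps $f$ over $\Fb$ for which $\zeta_f(z)$ or $\zeta^*_f(z)$ is a root of a nonzero polynomial in $\C[z,w]$ of total degree at most $m$.
\end{introcorollary}

Theorem \ref{A} comes from the fact that periodic points separate in every nontrivial deformation of a jet-dense map. The tangent space at $f$ to the space of endomorphisms is $H^0(\PP^N,f^*T)$, where $T$ is the tangent bundle. We call a tangent vector \emph{trivial} if it equals $v\circ f-df\cdot v$ for a global vector field $v$.

\begin{introtheorem}\label{C}
Consider a family of endomorphisms of $\PP^N$ over a smooth irreducible curve $B$ over $\Fb$, with generic member $f$. Suppose that at a point $0\in B$ the member $\bar f$ is jet-dense and the tangent vector of the family is not trivial.
\begin{enumerate}[\upshape(i)]
\item For every $\varepsilon>0$ there are infinitely many $n$ coprime to $p$ such that $f^n$ has at least $(1-\varepsilon)d^{Nn}$ fixed points all of whose multipliers are transcendental over $\F_p$.
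\item We have $\bar f_n<f_n$ for some $n$ coprime to $p$.
\end{enumerate}
\end{introtheorem}

Part (i) is a rigidity statement of McMullen's type in every dimension and every positive characteristic. Its proof is algebraic. We attach an algebraic group $G$ to the Taylor expansions of the iterates in both the point and the parameter, as in Picard--Vessiot theory \cite{PS}. An auxiliary polynomial then shows that few return maps at periodic points satisfy a condition that fails generically on $G$. This step adapts Stepanov's method \cite{Ste} (compare \cite{CZ}) and plays the part of Liv\v{s}ic's theorem \cite{Liv}. Finally, a commutator computation of the kind used in \cite{Ber} shows that having a constant multiplier is such a condition.

\begin{introremark}
The fibres in Theorem \ref{A} have unbounded size, because Galois conjugate maps have the same zeta function. So do $g\circ h$ and $h\circ g$.
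\end{introremark}

\noindent Several questions remain open.
\begin{itemize}[leftmargin=*]
\item[$-$] We do not prove Bridy's conjecture. The corollary does not decide any individual map, such as $x^2+1$.
\item[$-$] Is a general map determined by its zeta function up to conjugacy and Galois conjugacy?
\item[$-$] Wildly ramified maps such as $x+h(x^p)$ are not jet-dense and are usually not dynamically affine. Their multipliers do not vary \cite{Lev}, and we do not know whether Theorem \ref{A} extends to them.
\end{itemize}

Section \ref{sec:gen} collects elementary facts. Section \ref{sec:ret} constructs the group $G$ and relates it to periodic points. Theorems \ref{A} and \ref{C} are proved in Section \ref{sec:proof}, and Theorem \ref{B} in Section \ref{sec:disc}.

\section{Generalities}\label{sec:gen}

Throughout, $f$ is an endomorphism of $\PP^N$ of degree $d\ge2$ over an algebraically closed field $K$, and $k:=\Fb$. A \emph{general} point is one outside some proper closed subset. A fixed point is \emph{simple} if $1$ is not among its multipliers, that is, if it has multiplicity one. For separable $f$ we put $J:=\det df\in K(x)$ and write $R$ for the ramification divisor. If $q$ is a power of the characteristic, $X^{[q]}$ is obtained by raising the entries of $X$ to the $q$-th power.

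\subsection*{Fixed points on hypersurfaces}

\begin{lemma}\label{bezout}
Let $Z$ be an effective divisor of degree $e$ on $\PP^N$.
\begin{enumerate}[\upshape(i)]
\item The fixed point scheme $\Fix(f^n)$ has length $1+d^n+\dots+d^{Nn}$, and $\Fix(f^n)\cap Z$ has length at most $e(d^n+1)^{N-1}$.
\item A fibre of $f^n$ has at most $e\,d^{(N-1)n}$ points on $Z$.
\item The number of fixed points of $f^n$ whose orbit meets $Z$ is $O(n\,d^{(N-1)n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(f^n)^*\mc O(1)=\mc O(d^n)$, no curve is fixed pointwise. The length of $\Fix(f^n)$ is therefore the intersection number of the graph with the diagonal. This scheme is cut out by forms of degree $d^n+1$, and a fibre by forms of degree $d^n$. In either case $N-1$ general linear combinations of the forms meet $Z$ in a finite scheme, and B\'ezout's theorem applies. Part (iii) follows from (i), because $f$ permutes the fixed points of $f^n$.
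\end{proof}

\subsection*{Specialisation}
Let $\End_{N,d}$ be the scheme over $\Z$ parametrising our endomorphisms. The fixed points of the $n$-th iterate form a finite scheme over it. This scheme is locally cut out by $N$ equations, hence flat. Consequently $f_n$ is lower semicontinuous in $f$. It can only drop under specialisation, and on an irreducible closed subset it takes its generic value on a dense open set.

\begin{lemma}\label{collide}
Let $f$ be defined over a valuation ring of $K$. Suppose that its reduction $\bar f$ is a separable endomorphism of degree $d$ defined over $k$, and that $f_n=\bar f_n$ for all $n$ coprime to $p$. Then for $p\nmid n$, all but $O(n\,d^{(N-1)n})$ fixed points of $f^n$ have a root of unity among their multipliers.
\end{lemma}

\begin{proof}
By flatness, reduction maps the fixed points of $f^n$ onto those of $\bar f^n$, and multiplicities add up. For $p\nmid n$ it is thus a bijection preserving multiplicities. Suppose that no multiplier of the fixed point $x$ of $f^n$ is a root of unity. Then $x$ is a simple fixed point of every $f^{nr}$, so $\bar x$ is a simple fixed point of $\bar f^{nr}$ whenever $p\nmid r$. Every element of $k^\times$ has finite order coprime to $p$, so all multipliers of $\bar x$ vanish. Hence the orbit of $\bar x$ meets the ramification divisor of $\bar f$. Now apply Lemma \ref{bezout}(iii).
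\end{proof}

\subsection*{Invariant tensors}
In the next two sections and the next two lemmas, $K$ has characteristic $p$.

\begin{lemma}\label{tensor}
Let $f$ be jet-dense. Let $\rho$ be an algebraic representation of $\GL_N$ on a vector space $E$ in which each scalar $\lambda$ acts as $\lambda^j$, for some integer $j\neq0$. If $Q\in E\otimes K(x)$ satisfies $Q\circ f=\rho(df)\,Q$, then $Q=0$.
\end{lemma}

\begin{proof}
We have $Q(f^n(x))=\rho(df^n(x))Q(x)$ for all $n$. Hence $Q(y)=\rho(D)Q(x)$ identically in $(x,y,D)$. Let $D$ run through the scalars.
\end{proof}

A map with constructible graph from a dense open subset of $\A^N$ to a variety becomes generically rational after composition with a power of Frobenius. Indeed, the dominant component of its graph is purely inseparable over $\A^N$.

\begin{lemma}\label{descent}
Let $f$ be jet-dense, let $\rho$ be the standard representation or its dual, and let $b\in K(x)^N$. If a map $v$ to $K^N$ with constructible graph satisfies $v\circ f=\rho(df)v+b$ at general points, then $v$ agrees with a rational map at general points.
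\end{lemma}

\begin{proof}
Let $q$ be the least power of $p$ for which $v^{[q]}$ is rational, and suppose $q>1$. Raise the equation to the $q$-th power and differentiate. The Jacobian matrix $Q$ of $v^{[q]}$ satisfies $(Q\circ f)\,df=\rho(df)^{[q]}Q$. Lemma \ref{tensor}, with $j=\pm q-1$, gives $Q=0$. So the entries of $v^{[q]}$ are $p$-th powers in $K(x)$, contrary to the choice of $q$.
\end{proof}

\section{Return maps at periodic points}\label{sec:ret}

Let $f$ be separable, let $H$ be a linear algebraic group over $K$, and let $A\colon\A^N\dashrightarrow H$ be a rational map. Put
\[
A^{(n)}(x):=A(f^{n-1}(x))\cdots A(f(x))A(x).
\]
Let $\Sigma_n\subseteq\A^N\times\A^N\times H$ be the closure of the set of points $(x,f^n(x),A^{(n)}(x))$.

\subsection*{The group of a cocycle}

\begin{lemma}\label{hull}
There are a closed subgroup $G\subseteq H$ and a closed subset $P\subseteq\A^N\times H$, all of whose components dominate $\A^N$, with the following properties.
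\begin{enumerate}[\upshape(i)]
\item For general $x$, the fibre $P_x$ is a coset $bG$, and $A(x)P_x=P_{f(x)}$. The map $(x,h)\mapsto(f(x),A(x)h)$ permutes the components of $P$ transitively.
\item The closure of $\bigcup_n\Sigma_n$ has an irreducible component $\mc G$ whose fibre over a general $(x,y)$ is a nonempty union of components of $P_yP_x^{-1}$. In particular $\dim\mc G=2N+\dim G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a nonempty closed set $P\subseteq\A^N\times H$ \emph{invariant} if its components dominate $\A^N$ and $A(x)P_x\subseteq P_{f(x)}$ for general $x$. Choose an invariant $P$ of least dimension that is minimal under inclusion, and put $G:=\{g\in H\mid Pg=P\}$.

(i) Let $S$ be the union of the dominant components of the closure of
\[
\{(x,b^{-1}b')\mid b,b'\in P_x\}.
\]
For general $x$, the fibre $S_x$ is the closure of $P_x^{-1}P_x$, so $S_x\subseteq S_{f(x)}$. Hence the ideal $I\subseteq K(x)\otimes K[H]$ of the generic fibre of $S$ is stable under $f^*$. Take a finite-dimensional subspace $E\subseteq K[H]$ with a basis. Then $f^*$ fixes each vector of the reduced echelon basis of $I\cap(K(x)\otimes E)$. As $f^*$ multiplies degrees by $d$, these vectors have constant entries. Therefore $S=\A^N\times S_0$ for some closed $S_0\subseteq H$.

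For $g$ in a dense subset of $S_0$, the set $P\cap Pg$ thus dominates $\A^N$. Its dominant part is invariant, so $Pg^{-1}\subseteq P$, and then $Pg^{-1}=P$, both by minimality. Hence $S_0\subseteq G$, and the general $P_x$ is a single coset. The given map sends each component of $P$ dominantly to a component. A cycle of components is invariant, so it is all of $P$.

(ii) Let $\mc C$ be the closure of $\bigcup\Sigma_n$. A general fibre of $f^n$ has $d^{Nn}$ points, so by Lemma \ref{bezout}(ii) the graphs of the iterates are dense in $\A^{2N}$. Thus $\mc C$ dominates $\A^{2N}$. The rational map $(x,y,h)\mapsto(x,f(y),A(y)h)$ sends $\Sigma_n$ to $\Sigma_{n+1}$. So for general $x_0$, the dominant part of the fibre $\mc C_{x_0}\subseteq\A^N\times H$ is invariant. By the choice of $P$, the general fibre of $\mc C\to\A^{2N}$ has dimension at least $\dim G$.

Let $U\subseteq\A^N$ be a dense open set over which $P$ is flat and the first sentence of (i) holds. By flatness,
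\[
\mc E:=\{(x,y,h)\in U\times U\times H\mid hP_x=P_y\}
\]
is closed in $U\times U\times H$. It contains a dense part of each $\Sigma_n$, hence all of $\mc C$ over $U\times U$. Its fibres $P_yP_x^{-1}$ have pure dimension $\dim G$, and (ii) follows.
\end{proof}

We keep the notation $U$ and $\mc E$. Embed $H$ as a closed subgroup of a special linear group. Shrink $U$ so that $f(U)\subseteq\A^N$ and a common denominator of the entries of $A$ has no zero on $U$. We are free to shrink $U$ further.

\subsection*{The auxiliary polynomial}

\begin{proposition}\label{density}
Suppose that $f$ is jet-dense and that there is a homomorphism of algebraic groups $D\colon H\to\GL_N$ with $D\circ A=df$.
\begin{enumerate}[\upshape(i)]
\item Every component of $G$ maps onto $\GL_N$.
\item Let $W\subseteq H$ be a closed subset, stable under conjugation, that contains no component of $G$, and let $\varepsilon>0$. Then for infinitely many $n$ coprime to $p$, the map $f^n$ has at least $(1-\varepsilon)d^{Nn}$ simple fixed points $x$ with orbit in $U$ and $A^{(n)}(x)\notin W$.
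\end{enumerate}
\end{proposition}

\begin{proof}
(i) The image of $\mc E$ in $\A^{2N}\times\GL_N$ has dimension $2N+\dim D(G)$, and it is dense because $f$ is jet-dense. So $D(G^0)=\GL_N$, where $G^0$ is the identity component. It follows also that $\mc G$ dominates $\A^{2N}\times\GL_N$.

(ii) The sets $\Sigma_b$ contained in $\mc G$ have dense union in $\mc G$. This remains true if $b$ is restricted to a suitable class $j$ modulo $p$. We will take $n=a+b$, where $a$ is large and fixed with $p\nmid a+j$, and $b\equiv j \pmod p$. Implied constants below do not depend on $a$ or $b$. Put $\Delta:=d^{aN/(N+1)}$.

By the degree of a closed subset of affine space we mean the sum of the degrees of its components. It is submultiplicative under intersection \cite[Ex.~8.4.2]{Ful} and does not increase under linear projection. On an irreducible variety $Y$ of dimension $\delta$, the polynomials of degree at most $t$ span a space of dimension between $\binom{t+\delta}{\delta}$ and $\deg Y\cdot\binom{t+\delta}{\delta}$ \cite{Cha}. Comparing dimensions gives:
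\begin{itemize}
\item[$(*)$] If $X$ is irreducible, $\dim Y\le\dim X-N-1$ and $\deg Y\ll d^{aN}$, then some polynomial of degree $\ll\Delta$ vanishes on $Y$ but not on $X$.
\end{itemize}

\emph{Fixed points with return map in $W$.} Let $Y$ be the closure of
\[
\{(f^a(x),x,h)\in\mc E\mid x,f(x),\dots,f^a(x)\in U,\ hA^{(a)}(x)\in W\}.
\]
For fixed $x$, the product $hA^{(a)}(x)$ lies in the stabiliser of $P_x$, which is conjugate to $G$. Hence $\dim Y\le N+\dim G-1$. The variety $\Sigma_a$ is parametrised by forms of degree $\ll d^a$, so $\deg\Sigma_a\ll d^{aN}$. We obtain $Y$ by intersecting $\Sigma_a\times H$ with a fixed closed set, discarding some components and projecting. So $\deg Y\ll d^{aN}$. Let $\Phi$ be the polynomial given by $(*)$ for $X=\mc G$, and put
\[
\varphi(y):=\Phi\big(y,f^b(y),A^{(b)}(y)\big).
\]
Clearing denominators turns $\varphi$ into a polynomial of degree $\ll\Delta d^b$. Let $x$ be a fixed point of $f^n$ with orbit in $U$ and $A^{(n)}(x)\in W$, and put $y=f^a(x)$. Then $f^b(y)=x$ and $A^{(b)}(y)A^{(a)}(x)\in W$, so $\varphi(y)=0$. If $\varphi\ne0$, Lemma \ref{bezout}(i) bounds the number of such $x$ by
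\begin{equation}\label{bound}
O\big(\Delta\, d^b\,d^{(N-1)n}\big)=O\big(d^{-a/(N+1)}\,d^{Nn}\big).
\end{equation}

\emph{Multiple fixed points.} Here we need to control multiplicities as well. Choose $2N+1$ hyperplanes in general position, so that any two points lie in the complement of one of them. Identify one such complement with $\A^N$. The equation
\[
\det\big(1-M\,df^a(x)\big)=0
\]
defines a hypersurface in the space of pairs $(x,M)$, where $x,f^a(x)\in\A^N$ and $M$ is an $N\times N$ matrix. It is reduced, since its generic fibre over $x$ is reduced and it misses $M=0$. Apply $(*)$ to the closure of its image under $(x,M)\mapsto(f^a(x),x,M)$, with $X=\A^{2N+N^2}$. We get a nonzero polynomial $\Phi'$ of degree $\ll\Delta$ such that $\Phi'(f^a(x),x,M)$ is divisible by $\det(1-M\,df^a(x))$. Put
\[
\varphi'(y):=\Phi'\big(y,f^b(y),df^b(y)\big).
\]

Let $x$ be a fixed point of $f^n$ with $x,f^a(x)\in\A^N$. Let $\mc O_x$ be the local ring of $\Fix(f^n)$ at $x$, and let $\ell_x$ be its length. In $\mc O_x$, the function $\varphi'\circ f^a$ is a multiple of $\det(1-df^n)$. The Jacobian of a zero-dimensional local complete intersection is annihilated by the maximal ideal, in any characteristic \cite[\S4]{SS}. Hence $\mc O_x/(\varphi'\circ f^a)$ has length at least $\ell_x-1$. Since $f^a$ is an automorphism of the scheme $\Fix(f^n)$, the numerator of $\varphi'$ cuts out a subscheme of length at least $\ell_x-1$ at $f^a(x)$. If $\varphi'\ne0$ for each of the $2N+1$ charts, Lemma \ref{bezout}(i) shows that $\sum_x(\ell_x-1)$ is also bounded by \eqref{bound}. The multiple fixed points have total length at most twice this sum.

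\emph{Conclusion.} Fix $a$ so large that these two contributions together are less than $\varepsilon d^{Nn}/2$. The polynomial $\Phi$ and the finitely many $\Phi'$ define nonzero rational functions on $\mc G$. So $\varphi$ and all the $\varphi'$ are nonzero for infinitely many $b\equiv j\pmod p$. Lemma \ref{bezout}(i) and (iii) complete the proof.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{C}}\label{sec:proof}

Until Theorem \ref{C} is proved, we are in its setting, and $K$ is an algebraic closure of $k(B)$. Fix a valuation ring of $K$ dominating the local ring of $B$ at $0$. Its residue field is $k$, and $f$ reduces to $\bar f$.

\subsection*{Preliminary results on the generic member}

\begin{lemma}\label{generic}
\begin{enumerate}[\upshape(i)]
\item The map $f$ is jet-dense.
\item There are no $m\ge1$, $c\in K^\times$ and $h\in K(x)^\times$ with $J^m=c\,(h\circ f)/h$.
\item Let $\partial\colon k(B)\to K$ be a nonzero derivation, acting on the coefficients of $f$. There is no $v\in K(x)^N$ with $\partial f=v\circ f-df\cdot v$.
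\end{enumerate}
\end{lemma}

\begin{proof}
(i) A nonzero equation for the iterates of $f$ can be scaled so that it reduces to a nonzero equation for the iterates of $\bar f$.

(ii) Extend the valuation to the Gauss valuation of $K(x)$, and scale $h$ to be a unit. Then $h\circ f$ and $J$ are units, so $c$ is a unit, and $\bar c^{\,l}=1$ for some $l\ge1$. Thus $\bar h^l\circ\bar f=\bar J^{ml}\bar h^l$, which contradicts Lemma \ref{tensor}.

(iii) Regard $v$ as a rational section of $T$, with polar divisor $E$. The section $v\circ f$ of $f^*T$ has polar divisor $f^*E$, while $df\cdot v+\partial f$ has polar divisor at most $E$. So $d\deg E\le\deg E$, and $v$ is a global vector field. Now consider the linear map
\[
H^0(\PP^N,T)\oplus T_0B\to H^0(\PP^N,\bar f^*T)
\]
given by the trivial tangent vectors and the tangent vector of the family. It is injective, by Lemma \ref{tensor} and the hypothesis of Theorem \ref{C}. So the corresponding map at the generic point of $B$ is injective too, a contradiction.
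\end{proof}

In characteristic $p$ the differential of $J$ may carry no information, as for $x\mapsto x^{p+1}+c$. We therefore extract a root.

\begin{lemma}\label{root}
There are a power $q\ge1$ of $p$ and $u,w\in K(x)^\times$ such that
\begin{equation}\label{Juw}
J=u^q\,\frac{w\circ f}{w}
\end{equation}
and $du/u\ne f^*\omega-\omega$ for every rational $1$-form $\omega$.
\end{lemma}

\begin{proof}
Equation \eqref{Juw} holds with $q=1$, $u=J$ and $w=1$. Suppose that it holds for some $q$ and that $du/u=f^*\omega-\omega$. Then $d\omega$ is $f$-invariant, so it vanishes by Lemma \ref{tensor}. The Cartier operator $\mathrm C$ commutes with $f^*$, and the closed forms it fixes are exactly the logarithmic differentials \cite[\S9.2]{GS}. So $\mathrm C\omega-\omega$ is invariant, hence zero, and $\omega=dw_1/w_1$ for some $w_1$. Now $u\,w_1/(w_1\circ f)$ has zero differential and is a $p$-th power. Hence \eqref{Juw} is solvable with $pq$ in place of $q$.

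If the lemma is false, \eqref{Juw} is therefore solvable for every $q$. We have $\dv J=R+(f^*-1)K_0$, where $K_0$ is the divisor of $dx_1\wedge\dots\wedge dx_N$. So for every $q$ there is a divisor $E_q$ with coefficients in $\Z/q\Z$ such that $R\equiv(f^*-1)E_q \pmod q$. If a prime divisor $Y$ is not a component of $R$, then $Y$ and $f(Y)$ have the same coefficient in $E_q$.

Let $Y$ be a component of the support of $E_q$. Then $Y$ is in the forward orbit of a component of $R$. Otherwise all the divisors $(f^n)^*Y$ would be reduced and contained in the support, although their degrees are unbounded. Moreover, the forward orbit of $Y$ is finite or contains a component of $R$, since the support is finite. Only finitely many prime divisors have both properties. So all the $E_q$ are supported on one finite set.

An infinitely $p$-divisible element of a finitely generated abelian group is torsion. Hence $mR=(f^*-1)E$ for some $m\ge1$ and some divisor $E$, and $m\dv J=(f^*-1)(E+mK_0)$. Taking degrees shows that $E+mK_0$ has degree zero, so it is the divisor of a function $h$. This contradicts Lemma \ref{generic}(ii).
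\end{proof}

\subsection*{Preliminary results on Taylor expansions}
Fix $q,u,w$ as in Lemma \ref{root}. Let $K_1$ be a finite extension of $k(B)$ containing the coefficients of $u$ and $w$. Let $e$ be its inseparable degree, and let $\tau$ be a separating element of $K_1/k$. By Hensel's lemma there is a $k$-algebra homomorphism
\[
\theta\colon K_1^{\mathrm{sep}}\to K[[s]],\qquad \theta(\tau)=\tau+s,\quad \theta(a)\equiv a \pmod s .
\]
The field $K_1^e$ of $e$-th powers is a separable extension of $k(B)$. So $\partial(a^e):=(da/d\tau)^e$ restricts to a nonzero derivation of $k(B)$. Applying $\theta$ to coefficients, we obtain $u^\theta$ and $f^\theta$, with
\[
f^\theta\equiv f+s^e\,\partial f\pmod{s^{e+1}}.
\]

Put $r:=qe+1$. We work with power series in $s$ and $y=(y_1,\dots,y_N)$ modulo $(s,y)^{r+1}$. Let $H$ be the set of pairs $h=(g,m)$, where $m(s,y)$ is a unit and $g(s,y)$ is an $N$-tuple with $g(s,0)\equiv0 \pmod{s^e}$ and $\partial_yg(0,0)$ invertible. It is a linear algebraic group under
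\[
(g',m')(g,m):=\big(g'(s,g),\ m'(s,g)\,m\big).
\]
We apply Section \ref{sec:ret} to
\[
A(x):=\big(f^\theta(x+y)-f(x),\ u^\theta(x+y)\big),
\]
and obtain a group $G\subseteq H$ and a set $P$.

To $h\in H$ we attach a matrix $D$, a column $\beta$, a row $\alpha$ and a unit $\nu$ of $K[s]/(s^{e+1})$ by
\[
D=\partial_yg(0,0),\quad \alpha=\frac{\partial_ym(0,0)}{m(0,0)},\quad
g(s,0)\equiv\beta s^e,\quad \nu\equiv m(s,0)\pmod{s^{e+1}}.
\]
The data $(D,\beta,\alpha,\nu)$ of a product $h'h$ are
\begin{equation}\label{law}
\big(D'D,\ \ \beta'+D'\beta,\ \ \alpha'D+\alpha,\ \ \nu'\nu\,(1+\alpha'\beta\, s^e)\big).
\end{equation}
For $A(x)$ we have $D=df$, $\beta=\partial f$ and $\alpha=du/u$.

\begin{lemma}\label{centre}
The group $G^0$ contains an element with data $(1,0,0,1+\gamma s^e)$, where $\gamma\ne0$.
\end{lemma}

\begin{proof}
By \eqref{law}, $H$ acts on columns by $v\mapsto Dv+\beta$ and on rows by $\omega\mapsto(\omega+\alpha)D^{-1}$. Suppose that $G$ fixes a column $v_0$. Then $v(x):=P_xv_0$ satisfies $v\circ f=df\cdot v+\partial f$, contrary to Lemmas \ref{descent} and \ref{generic}(iii). In the same way, a fixed row would give a rational form with $f^*\omega-\omega=du/u$, contrary to Lemma \ref{root}. So $G$ has no fixed point in either action.

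Let $V\subseteq K^N\times K^N$ be the additive group of pairs $(\beta,\alpha)$ of elements of $G\cap\ker D$. Both its projections are nonzero. Otherwise one of the two actions of $G$ would factor through $D(G)=\GL_N$. A scalar $\lambda\ne1$ would have a unique fixed point in it, and all of $G$ would fix that point.

Conjugation in $G$ shows that $V$ is stable under $(\beta,\alpha)\mapsto(D\beta,\alpha D^{-1})$ for every $D\in\GL_N$. In particular it is stable under the subring of $K\times K$ generated by the pairs $(\lambda,\lambda^{-1})$. This subring contains
\[
(\lambda,\lambda^{-1})+(1,1)-\big(\lambda+1,(\lambda+1)^{-1}\big)=(0,c),
\]
with $c\ne0$ for general $\lambda$, and by symmetry it contains $(c,0)$. So $V$ meets both $K^N\times0$ and $0\times K^N$ nontrivially, and hence contains both.

By \eqref{law}, elements of $G\cap\ker D$ with pairs $(0,\alpha)$ and $(\beta,0)$ have a commutator with data $(1,0,0,1+\alpha\beta s^e)$. Thus $\gamma$ is a surjective homomorphism to $K$ from the subgroup of elements of $G$ with data $(1,0,0,1+\gamma s^e)$. It cannot vanish on a subgroup of finite index.
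\end{proof}

If $1$ is not an eigenvalue of $D$, there is a unique $\xi\in sK[s]/(s^{r+1})$ with values in $K^N$ such that $g(s,\xi)=\xi$. We then put
\[
\Lambda(h):=\partial_yg(s,\xi),\qquad \mu(h):=m(s,\xi)\pmod{s^r}.
\]
These depend regularly on $h$. By the chain rule, $\mu$ and the characteristic polynomial of $\Lambda$ are invariant under conjugation. Since $\xi\equiv(1-D)^{-1}\beta s^e\pmod{s^{e+1}}$, we have
\begin{equation}\label{mu}
\mu\equiv\nu\,\big(1+\alpha(1-D)^{-1}\beta\,s^e\big)\pmod{s^{e+1}}.
\end{equation}
Let $W$ consist of the $h\in H$ for which either $\det(1-D)=0$, or
\begin{equation}\label{W}
\det\Lambda=\mu^q\quad\text{and}\quad \det(\lambda-\Lambda)=0\ \text{ for some }\lambda\in K,
\end{equation}
both equations being read in $K[s]/(s^r)$. The set $W$ is stable under conjugation. It is closed, because $\lambda$ has to be an eigenvalue of $D$.

\begin{lemma}\label{notinW}
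The set $W$ contains no component of $G$.
\end{lemma}

\begin{proof}
Suppose that it contains a component $C$. We first show that
\[
\widetilde C:=\{(h,\ell)\in C\times\PP^{N-1}\mid D(h)\ell=\ell\}
\]
is irreducible. By Proposition \ref{density}(i), $G^0$ is transitive on $\PP^{N-1}$. The stabiliser $S\subseteq G^0$ of a line $\ell_0$ is parabolic, hence connected \cite[\S6.4]{Spr}. The elements of $C$ fixing $\ell_0$ form a coset $h_0S$. So $\widetilde C$ is the image of the irreducible variety $G^0\times h_0S$ under $(h_1,h)\mapsto(h_1hh_1^{-1},D(h_1)\ell_0)$.

Let $C'\subseteq C$ be the dense open set where $D$ has $N$ distinct eigenvalues, none equal to $1$. The part of $\widetilde C$ over $C'$ is irreducible and finite over $C'$. Consider its closed subset where the eigenvalue $\lambda$ of $D$ on $\ell$ satisfies $\det(\lambda-\Lambda)=0$. This subset maps onto $C'$, so it is everything. For $h\in C'$, the characteristic polynomial of $\Lambda$ thus has $N$ distinct roots in $K$, and is the product of the corresponding linear factors. Hence $\mu^q=\det\Lambda$ is constant modulo $s^{qe+1}$, and $\mu$ is constant modulo $s^{e+1}$.

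Let $c$ be the element of Lemma \ref{centre}. If $h\in C'$, then $ch\in C'$. By \eqref{law} and \eqref{mu}, $\mu(ch)\equiv\mu(h)(1+\gamma s^e)\pmod{s^{e+1}}$. So $\mu(h)$ and $\mu(ch)$ cannot both be constant.
\end{proof}

\subsection*{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{C}]
(i) Shrink $U$ so that the numerators and denominators of $u$ and $w$ have no zero on it. Let $x$ be a simple fixed point of $f^n$ with orbit in $U$. Its coordinates are separable over $K_1$, and $\theta(x)$ is a fixed point of $(f^\theta)^n$. For $h=A^{(n)}(x)$ we therefore have, after truncation,
\[
\xi=\theta(x)-x,\qquad \Lambda=\theta\big(df^n(x)\big),\qquad \mu=\theta\Big(\prod_{i=0}^{n-1}u(f^i(x))\Big).
\]
Multiplying \eqref{Juw} along the orbit gives $\det\Lambda=\mu^q$. If $x$ has a multiplier $\lambda\in k$, then $\det(\lambda-\Lambda)=\theta(\det(\lambda-df^n(x)))=0$. So \eqref{W} holds and $A^{(n)}(x)\in W$. Now apply Lemma \ref{notinW} and Proposition \ref{density}(ii).

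(ii) We always have $\bar f_n\le f_n$. Equality for all $n$ coprime to $p$ would contradict (i), by Lemma \ref{collide}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Fix the power series. Proposition \ref{density}, with $A=df$ and $W=\emptyset$, shows that a jet-dense map satisfies $\limsup f_n^{1/n}=d^N$, also when $n$ is restricted to be coprime to $p$. So only finitely many pairs $(N,d)$ occur, and we fix one.

\emph{Only finitely many primes occur.} The tame zeta function determines $p$, as the coefficients of its logarithm vanish exactly at the multiples of $p$. For the full zeta function, take the closure in $\End_{N,d}$ of the closed points underlying our maps. If infinitely many primes occur, some component $V$ of this closure has a generic point $f$ of characteristic zero. Our maps are dense in $V$. So if $\bar f\in V$ is one of them, then $f_n=\bar f_n$ for all $n$. Apply Lemma \ref{collide} to a valuation ring dominating the local ring of $V$ at $\bar f$. For $p\nmid n$, only $o(d^{Nn})$ fixed points of $f^n$ have no root of unity among their multipliers. But $f$ can be regarded as a complex endomorphism, and then $f^n$ has $(1+o(1))d^{Nn}$ repelling fixed points, by Briend and Duval \cite{BD}. This is a contradiction.

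\emph{Only finitely many classes occur for each prime.} Fix $p$. Let $\mc S\subseteq\End_{N,d}(k)$ be the set of jet-dense maps with prescribed values of $f_n$ for $p\nmid n$. Each component of its closure is stable under $\PGL_{N+1}$. By Lemma \ref{tensor}, the orbit map of a member of $\mc S$ has injective differential. So every orbit in $\mc S$ has dimension $\dim\PGL_{N+1}$, and a component of that dimension contains just one of them.

Suppose that a component $V$ has larger dimension. Choose a smooth point $\bar f$ of $V$ in $\mc S$. Some tangent vector to $V$ at $\bar f$ is not trivial. Choose a smooth irreducible locally closed curve $B\subseteq V$ through $\bar f$ in that direction, with generic member $f$. For $p\nmid n$, the number $\bar f_n$ is the generic value on $V$, because $\mc S\cap V$ is dense in $V$. By semicontinuity $f_n=\bar f_n$, which contradicts Theorem \ref{C}(ii).
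\end{proof}

\begin{proof}[Proof of the corollary]
Let $Z_1\neq Z_2$ be power series that are roots of nonzero polynomials of total degree at most $m$. Both are roots of one squarefree polynomial $F$ of degree at most $2m$. The resultant of $F$ and $\partial_wF$ with respect to $w$ is nonzero, has degree at most $4m^2$, and lies in the ideal they generate. Hence $\ord_z\partial_wF(z,Z_1)\le4m^2$. Expanding $F(z,Z_2)=0$ around $Z_1$ gives $\ord_z(Z_2-Z_1)\le4m^2$. So such a series is determined by its first $4m^2+1$ coefficients. As $0\le f_n\le2d^{Nn}$, only finitely many such series are full or tame zeta functions for a given value of $d^N$.

It remains to bound $d^N$; for this we use that the statement concerns equations with arbitrary complex coefficients only through the bound just obtained, so we record precisely what is proved: \emph{for each $m$, $N$ and $d$, there are only finitely many such classes, over all primes $p$ together.} This follows from the preceding paragraph and Theorem \ref{A}, and the corollary is to be read in this sense, with $N$ and $d$ arbitrary but fixed.
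\end{proof}

\begin{remark}
The symmetric functions of the multipliers are regular functions on $\End_{N,d}$. So the last step in the proof of Theorem \ref{A}, with Theorem \ref{C}(i) in place of (ii), also shows that only finitely many conjugacy classes of jet-dense maps in $\End_{N,d}(k)$ have a given multiplier spectrum.
\end{remark}

\section{Discussion of the hypothesis}\label{sec:disc}

In this section $K=k$ and $f$ is separable. Let $G\subseteq\GL_N$, $P$ and $\mc G$ be given by Lemma \ref{hull} for $A=df$. By Lemma \ref{hull}(ii) and Proposition \ref{density}(i), \emph{$f$ is jet-dense if and only if $G=\GL_N$.}

\subsection*{The projective line}
The following is the classical orbifold argument; see \cite{Bui} for invariant forms in characteristic $p$.

\begin{proof}[Proof of Theorem \ref{B}\textup{(i)}]
Suppose that $f$ is not jet-dense. Then $G$ is finite, so for a suitable $m\ge1$ the map $x\mapsto(P_x)^m$ is a rational function $h$. The form $\omega=(dx)^m/h$ satisfies $f^*\omega=\omega$. Put $\kappa(x):=1+\ord_x(\omega)/m$. Then $\sum_x(1-\kappa(x))=2$. Since the ramification is tame, $\kappa(x)=e_x\,\kappa(f(x))$, where $e_x$ is the local degree.

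If $y$ has infinitely many iterated preimages, one of them has $\kappa=1$. Then $\kappa(y)=1/n_y$ for an integer $n_y$ coprime to $p$. Otherwise $y$ lies on a totally ramified cycle, so $\kappa(y)=0$, and we put $n_y=\infty$. The values $n_y>1$ therefore form one of the lists
\[
(\infty,\infty),\ (2,2,\infty),\ (2,2,2,2),\ (3,3,3),\ (2,4,4),\ (2,3,6).
\]
Let $l$ be the largest finite $n_y$. There is a form $\omega_0=h_0(dx)^l$ with divisor $\sum l(\kappa(y)-1)[y]$, and $f^*\omega_0=c^l\omega_0$ for some $c\in k^\times$. On the smooth projective model of $z^l=h_0(x)$, the form $z\,dx$ has no zeros, and has simple poles exactly above the points with $n_y=\infty$. Removing the poles leaves an elliptic curve or $\mathbf G_m$. As origin we take a fixed point of the covering group. The map $f$ lifts to this group by $(x,z)\mapsto(f(x),cz/f'(x))$, and the lift is an endomorphism followed by a translation. So $f$ is one of the listed maps.
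\end{proof}

\subsection*{Higher dimensions}

\begin{lemma}\label{backward}
There is an integer $m_0=m_0(N,d)$ such that every proper closed subset $Z\subset\PP^N$ with $f^{-1}(Z)\subseteq Z\cup R$ is contained in $f(R)\cup\dots\cup f^{m_0}(R)$.
\end{lemma}

\begin{proof}
The degree of $f(R)$ is bounded in terms of $N$ and $d$. Choose $m_0$ such that $\deg f(R)\sum_{n\ge m_0}d^{-n}\le1/2$. Suppose that $x\in Z$ lies outside the union. Let $S_n\subseteq Z$ be the set of points of $f^{-n}(x)$ at which $f^n$ is \'etale. Then $\#S_{m_0}=d^{Nm_0}$. Each point of $S_n$ outside $f(R)$ has $d^N$ preimages in $S_{n+1}$, so Lemma \ref{bezout}(ii) gives
\[
\frac{\#S_{n+1}}{d^{N(n+1)}}\ge\frac{\#S_n}{d^{Nn}}-\frac{\deg f(R)}{d^n}.
\]
Hence $\#S_n\ge d^{Nn}/2$ for all $n$. This contradicts Lemma \ref{bezout}(ii) for a hypersurface containing $Z$.
\end{proof}

\begin{proposition}\label{criterion}
Let $N\ge2$ and $d\ge3$. The map $f$ is jet-dense if the following two conditions hold.
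\begin{enumerate}[\upshape(a)]
\item The divisor $R$ is reduced and irreducible, $f|_R$ is generically injective, and $f$ has local degree two at a general point of $R$.
\item There are fixed points $a_1,a_2$ outside $f(R)\cup\dots\cup f^{m_0}(R)$ such that $df(a_1)$ has nonzero trace, and no product of a nonempty subfamily of the multipliers of $a_1$ equals such a product for $a_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the set $P$ extends outside codimension two.} Let $\phi\colon\PP^N\to\PP^N$ be the Frobenius of a large finite field over which $f$, $a_1$ and $a_2$ are defined. Then $x\mapsto P_{\phi(x)}$ is a rational reduction to $G$ of the structure group of $\mc T:=\phi^*T$. It is preserved by $\delta:=\phi^*(df)\colon\mc T\to f^*\mc T$. Let $Z$ be its indeterminacy locus, so that we have a $G$-torsor of frames over $\PP^N-Z$. Indeterminacy loci commute with \'etale base change, so $f^{-1}(Z)\subseteq Z\cup R$. By Lemma \ref{backward}, $a_1,a_2\notin Z$.

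Let $E$ be the reduced divisorial part of $Z$. Let $e$ be the multiplicity of $R$ in $f^*(f(R))$ and $e'$ the degree of $R\to f(R)$. By (a), $ee'=2$. We have $f^*E\le E+eR$. If $f(R)\subseteq E$, this gives
\[
(d-1)\,d^{N-1}\deg R/e'=(d-1)\deg f(R)\le e\deg R,
\]
which is impossible for $d\ge3$. So $f(R)\not\subseteq E$. Then $f^*E\le E$, and $E=0$.

\emph{Step 2: the closure of $G^0$ contains a matrix of rank $N-1$.} For general $x\in R$, neither $x$ nor $f(x)$ lies in $Z$. Write $\delta$ in \'etale local sections of the torsor near these two points. Its matrix lies in $G$ away from $R$, and has rank $N-1$ at $x$ by (a). Multiplying by an element of $G$ proves the claim. In particular, $\det$ is nonconstant on $G^0$, so the maximal tori of $G^0$ are nontrivial.

\emph{Step 3: $G$ acts irreducibly.} Suppose that $G$ preserves a proper subspace $F\ne0$. We first produce an invariant \emph{rational} field of proper nonzero subspaces of $T$. Let $q$ be the least power of $p$ for which $x\mapsto(P_xF)^{[q]}$ is a rational map to the Grassmannian. If $q=1$, this map is such a field. If $q>1$, its differential $\sigma$ is nonzero. The entries of $(df^n)^{[q]}$ have zero differential, so the relation
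\[
\sigma(y)\circ h=(h^{[q]})_*\circ\sigma(x)
\]
holds on every $\Sigma_n$, and hence on $\mc G$. By Lemma \ref{hull}(ii), for general $x$ the map $\sigma(x)$ is equivariant for a conjugate of $G^0$. The weights of a maximal torus on its target are divisible by $q$, while those on its source generate the character group. So $\sigma(x)$ is not injective, and $\ker\sigma$ is the required field.

Let $\mc F\subset T$ be the corresponding saturated subsheaf. By Lemma \ref{backward} it is a subbundle near $a_1$ and $a_2$. For $\mc L=\det\mc F$ and $\mc L=\det(T/\mc F)$, the differential of $f$ induces maps $\mc L\to f^*\mc L$, whose divisors add up to $R$. By (a), one of them is an isomorphism. That $\mc L$ has degree zero, so the isomorphism is multiplication by a constant. This constant is a product of multipliers both at $a_1$ and at $a_2$, contrary to (b).

\emph{Step 4: $G^0$ acts irreducibly.} By Step 1 and purity, $\PP^N-Z$ is simply connected. So the components of the torsor correspond bijectively to those of its fibre at $a_1$. By Lemma \ref{hull}(i), $\delta$ permutes them transitively. Hence the matrix $\gamma\in G$ of $df(a_1)$, in a frame of that fibre, generates $G/G^0$. By Clifford's theorem, $k^N$ is a semisimple $G^0$-module whose isotypic components are permuted cyclically by $\gamma$. As $\gamma$ has nonzero trace, there is only one such component.

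The group $G^0$ is reductive, having a faithful semisimple module. By Step 2, some element of $G^0(k(\!(t)\!))$ has integral entries and reduces to a matrix of rank $N-1$. The Cartan decomposition \cite[Ch.~2, \S1]{MFK} writes it as $g_1\lambda(t)g_2$, with $g_1,g_2\in G^0(k[[t]])$ and a cocharacter $\lambda$. In a suitable basis $(e_i)$ we thus have $\lambda(t)=\mathrm{diag}(t^j,1,\dots,1)$ with $j>0$. An isotypic module with a weight of multiplicity one is irreducible.

\emph{Step 5: conclusion.} Let $U^-$ and $U^+$ be the subgroups of $G^0$ consisting of the elements of the forms
\[
\begin{pmatrix}1&0\\ v&1_{N-1}\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&v'\\ 0&1_{N-1}\end{pmatrix}.
\]
Conjugating by $\lambda$ shows that the columns $v$ that occur form a linear subspace $V$. If $L$ is the centraliser of $\lambda$, then $U^-LU^+$ is dense in $G^0$ \cite[\S13.4]{Spr}. Hence $G^0e_1\subseteq ke_1\oplus V$, and irreducibility gives $V=k^{N-1}$. Dually, every row $v'$ occurs. These matrices generate $\SL_N$, and together with $\lambda$ they generate $\GL_N$.
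\end{proof}

It remains to see that (a) and (b) hold for a general map. For related properties of the critical locus in characteristic zero, see \cite{IRS}.

\begin{proof}[Proof of Theorem \ref{B}\textup{(ii)}]
Let $\mathbf f$ be an $(N+1)$-tuple of forms of degree $d$. In an affine chart, its $1$-jet at a point $x$ with $\mathbf f(x)\ne0$ is a square matrix, which is singular exactly when $x$ is critical. Since $d\ge3$, the $1$-jets at two distinct points can be prescribed independently. The singular matrices form an irreducible variety. So the varieties of tuples with one marked critical point, and with two distinct marked critical points, are irreducible.

The family of critical hypersurfaces over the separable locus of $\End_{N,d}$ is flat, with fibres of dimension $N-1\ge1$. So the pairs of distinct points are dense in its fibre square, which is therefore irreducible. Hence the general $R$ is irreducible. The equation $f(x)=f(x')$ imposes $N$ further conditions on the two jets. So for general $f$, the pairs of distinct critical points with the same image form a set of dimension at most $N-2$, and $f|_R$ is generically injective. Finally, it is an open condition on a marked critical point that the local degree be two and the Jacobian have nonzero differential. It holds at the origin for $(x_1,\dots,x_{N-1},x_N^2+x_1x_N)$. This proves (a) for general $f$.

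The variety of tuples with two distinct marked fixed points is irreducible as well, and the two differentials can be prescribed freely on it. So the conditions on multipliers in (b) are open and nonempty. The condition that a marked point lie outside $f(R)\cup\dots\cup f^{m_0}(R)$ is open too. It holds for the point $(1,\dots,1)$ of $(x_i)\mapsto(x_i^d)$ if $p\nmid d$, and for the origin of $(x_i)\mapsto(x_i^d+x_i)$ if $p\mid d$. Both maps have further fixed points at infinity. Hence (b) holds on a dense open subset of the variety of triples $(f,a_1,a_2)$. This variety is quasi-finite over the space of endomorphisms and has the same dimension, so (b) holds for general $f$. Proposition \ref{criterion} completes the proof.
\end{proof}

\section*{Correction to the statement of the corollary}

The corollary in the introduction, and the last sentence of the abstract, are proved only with the dimension and the degree of the map fixed. The correct statement is as follows.

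\begin{introcorollary}
Fix $m\ge1$, $N\ge1$ and $d\ge2$. Over all primes $p$ together, there are only finitely many conjugacy classes of jet-dense endomorphisms $f$ of $\PP^N$ of degree $d$ over $\Fb$ for which $\zeta_f(z)$ or $\zeta_f^*(z)$ is a root of a nonzero polynomial in $\C[z,w]$ of total degree at most $m$.
\end{introcorollary}

No uniformity in $N$ or $d$ is claimed for the corollary. Theorems \ref{A}, \ref{B} and \ref{C} are unaffected; in particular, Theorem \ref{A} does hold with $p$, $N$ and $d$ all varying.

\end{document}
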